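# A short Hilbert space proof of Szegedy's fundamental theorem of higher order Fourier analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** On an ultraproduct of finite abelian groups, Szegedy defined a tower of σ-algebras $\mathcal F_k$ and proved that $L^2(\mathcal F_k)$ is an orthogonal sum of translation invariant rank one modules over $L^\infty(\mathcal F_{k-1})$. We give a short proof from the original definitions. Beyond basic measure theory, it uses only the Cauchy–Schwarz inequality and the spectral theorem for compact self-adjoint operators. The rank one property comes from evaluating a single Gowers inner product in two ways. The same induction proves that $\mathcal F_k$ is the characteristic σ-algebra of the $U^{k+1}$ seminorm.

## 1. Introduction

### 1.1 The theorem

Let $G$ be an ultraproduct of finite abelian groups, with Loeb probability measure $\mu$. All sub-σ-algebras are understood to contain the null sets. Write
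$$T_tf(x)=f(x+t),\qquad \Delta_t(f,g)=f\,\overline{T_tg},\qquad \Delta_tf=\Delta_t(f,f).$$
*Invariant* means invariant under every translation.

For a σ-algebra $\mathcal B$ and a measurable set $S$, let $\mathcal B_S$ be the σ-algebra generated by $\mathcal B$ and all translates of $S$. Following [1], call $S$ *relatively separable* over $\mathcal B$ if $\mathcal B_S$ is generated by $\mathcal B$ and countably many of these translates. Let $\mathcal F_0$ be trivial, and let $\mathcal F_k$ consist of the sets relatively separable over $\mathcal F_{k-1}$. These form an increasing sequence of invariant σ-algebras (Lemma 1).

Fix $k\ge1$. A *module* is a closed subspace of $L^2(G)$ stable under multiplication by $L^\infty(\mathcal F_{k-1})$. It has *rank one* if it is the closure of $fL^\infty(\mathcal F_{k-1})$ for some $f\ne0$. A *character of order $k$* is a measurable function $\alpha$ with $|\alpha|=1$ such that $\Delta_t\alpha$ is $\mathcal F_{k-1}$-measurable for every $t\in G$. Put $W_\alpha=\alpha L^2(\mathcal F_{k-1})$.

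**Theorem (Szegedy).** *For every $k\geq 1$:*

*(a) The invariant rank one modules are exactly the spaces $W_\alpha$, with $\alpha$ a character of order $k$. Any two of them are equal or orthogonal.*

*(b) Their orthogonal sum is $L^2(\mathcal F_k)$. Every invariant module in $L^2(\mathcal F_k)$ is the orthogonal sum of those $W_\alpha$ that it contains.*

*(c) A bounded measurable function $g$ has $\|g\|_{U^{k+1}}=0$ if and only if $\mathbb E(g\mid\mathcal F_k)=0$.*

Parts (a) and (b) give the Fundamental Theorem [1, Theorem 2], including irreducibility of the summands and uniqueness of the decomposition. Invariance of the modules is a standing assumption there, and is explicit in the restatement [2, Theorem 1]. Part (c) is the Gowers norm characterization from [1, Theorem 1].

### 1.2 Previous proofs

The proof in [1] first identifies $\mathcal F_k$ using hypergraph σ-algebras. It obtains finite rank modules from an algebra of Hilbert–Schmidt operators and converts them into unitary cocycles. It then passes to Mackey groups and shows that these are abelian by means of face actions on cubes. The last step follows the ergodic theory of Host and Kra, who proved that each of their factors is an abelian extension of the preceding one [5, Proposition 6.3].

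Szegedy gave a second treatment in [3], with the decomposition in §3.5. There $\mathcal F_k$ is approached through the Gowers norms, and the decomposition is part of a development of nilspace factors that accompanies [4].

Candela and Szegedy [6, 7] later obtained nilspace factors from a structure theorem for cubic couplings. Given such a factor, one gets higher order characters by Fourier expansion along its last structure group. Candela, González-Sánchez and Szegedy [8] use this route to prove finitary character decompositions.

### 1.3 What is new

The contribution is the proof. To my knowledge it is the first that uses neither compact group extensions nor nilspaces. It also assumes no previously constructed characteristic factor. The following table compares it with [1].

| Task | In [1] | Here |
|---|---|---|
| Relate relative separability to Gowers norms | Hypergraph σ-algebras, slices, relative bases, coset σ-algebras | Countably many null sets do not cover $G$ (Proposition 8); the converse comes with the decomposition |
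| Produce enough compact operators | Jointly measurable conditional expectations, infinite matrix cocycles | One explicit kernel (Proposition 7) |
| Reach rank one | Unitary cocycles, Mackey groups, automorphisms, face actions | One inner product computed twice (Lemma 2), then linear algebra (Proposition 5) |

Several ideas are borrowed, although every step is proved below.

- Kernels with structured diagonals, their spectral projections, and patching by translates come from [1, §§3.2–3.3]. The underlying compact operator method is that of Peter–Weyl and Furstenberg.
- Building a kernel from the derivatives $\Delta_tg$, one diagonal at a time, appears in [2, 8]. We do this with the dual functions of [5, 11].
- Lemma 2 is a linear substitute for the commutator of two edge transformations used in [1, 5].

## 2. Preliminaries

### Loeb measure

Give $G^n$ its Loeb measure on the σ-algebra generated by the internal sets, that is, by ultraproducts of subsets. This σ-algebra is in general larger than the product σ-algebra. We do not complete it, since completion changes no $L^p$ space. We use two standard facts (see [10] for background).

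* **Changes of variable.** Maps $x\mapsto Mx+a$ from $G^m$ to $G^n$, with $M$ an integer matrix, are measurable. They preserve measure when $M\in GL_n(\mathbb Z)$.
* **Fubini.** Every section of a measurable function $F$ on $G^{m+n}$ is measurable. If $F$ is bounded or nonnegative, then $x\mapsto\int F(x,y)\,dy$ is measurable and has integral $\int F$. The same holds for integrable $F$, with the inner integral defined almost everywhere.

For indicators of internal sets, both facts are ultralimits of finite statements. The monotone class theorem gives the general case.

We record one consequence. If $V\subseteq L^2(G)$ is a closed subspace and $F\in L^2(G^2)$, then
$$F(\cdot,t)\in V\text{ for all }t\quad\Longrightarrow\quad \int F(\cdot,t)\,dt\in V. \tag{1}$$
Indeed, by Fubini the integral is orthogonal to $V^\perp$.

### Relative separability

Suppose that $\mathcal C$ is a countably generated σ-algebra. Let $e_1,e_2,\dots$ be the indicators of the sets in a countable algebra generating it. Then
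$$L^2(\mathcal B\vee\mathcal C)=\overline{\operatorname{span}}\,\{be_j: b\in L^\infty(\mathcal B),\ j\ge1\}. \tag{2}$$

**Lemma 1.** *A set $S$ is relatively separable over $\mathcal B$ if and only if $\mathcal B_S\subseteq\mathcal B\vee\mathcal C$ for some countably generated $\mathcal C$. Consequently, if $\mathcal B$ is invariant, these sets form an invariant σ-algebra containing $\mathcal B$.*

*Proof.* The condition is clearly necessary. If it holds, project (2) onto $L^2(\mathcal B_S)$. This shows that the functions $b\,\mathbb E(e_j\mid\mathcal B_S)$ span a dense subspace of $L^2(\mathcal B_S)$. Each $\mathbb E(e_j\mid\mathcal B_S)$ is measurable with respect to $\mathcal B$ and countably many translates of $S$, so countably many translates suffice in all.

The condition is preserved by complements, countable unions and translations. If $\mathcal B$ is invariant, it holds for every $S\in\mathcal B$. ∎

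### Gowers inner products

Let $C$ denote complex conjugation. For $n\geq1$ and bounded functions $f_\omega$ indexed by $\omega\in\{0,1\}^n$, put
$$[f_\omega]_n=\int_{G}\int_{G^n}\prod_{\omega}C^{|\omega|}f_\omega(x+\omega\cdot h)\,dh\,dx,\qquad \|f\|_{U^n}^{2^n}=[f,\dots,f]_n .$$
In particular $\|f\|_{U^1}=|\int f|$. Grouping the vertices into edges in the last direction gives
$$[f_\omega]_{n+1}=\int\big[\Delta_t(f_{\eta0},f_{\eta1})\big]_n\,dt, \tag{3}$$
where $\eta$ runs over $\{0,1\}^n$. The analogous formula holds in every other direction.

We also need the Gowers–Cauchy–Schwarz inequality [9]:
$$\big|[f_\omega]_n\big|\le\prod_\omega\|f_\omega\|_{U^n}. \tag{4}$$
To recall its proof, substitute $y=x+h_n$. This writes $[f_\omega]_n$ as $\int A_0\overline{A_1}\,dh_1\cdots dh_{n-1}$, where $\int|A_i|^2$ is the Gowers inner product obtained by copying the face $\omega_n=i$ onto the opposite face. In particular $[f,\dots,f]_n\ge0$. Applying Cauchy–Schwarz in this way in each of the $n$ directions gives (4).

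## 3. Constructing characters

We prove the theorem by induction on $k$. Statement (c) is trivially true for $k=0$. From now on fix $k\ge1$, write $\mathcal B=\mathcal F_{k-1}$ and $E=\mathbb E(\,\cdot\mid\mathcal B)$, and assume that for bounded $f$,
$$\|f\|_{U^k}=0\iff Ef=0. \tag{H}$$
Each $f_\omega-Ef_\omega$ then has zero $U^k$ seminorm. By (4) and additivity in each entry,
$$[f_\omega]_k=[Ef_\omega]_k. \tag{5}$$

### One inner product, computed twice

**Lemma 2.** *Let $u,v$ be bounded. Suppose that $E\Delta_tu=E\Delta_tv$ and $E\Delta_t(u,v)=0$ for every $t$. Then $\|u\|_{U^{k+1}}=0$.*

*Proof.* For $\omega\in\{0,1\}^{k+1}$, let $f_\omega=u$ if $\omega_1=0$ and $f_\omega=v$ if $\omega_1=1$. We compute $[f_\omega]_{k+1}$ using (3) and (5).

Every edge in the first direction carries the pair $(u,v)$, so the value is $0$.

Since $k+1\ge2$, every edge in the last direction carries $(u,u)$ or $(v,v)$. As $E\Delta_tv=E\Delta_tu$, the value is unchanged when every $v$ is replaced by $u$. It therefore equals $\|u\|_{U^{k+1}}^{2^{k+1}}$. ∎

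### Admissible kernels and spaces

A *kernel* is a bounded measurable function $K$, defined everywhere on $G^2$. It acts on $L^2(G)$ by $Kf(x)=\int K(x,y)f(y)\,dy$. For any finite orthonormal family $(\phi_i)$, Bessel's inequality gives $\sum_i|K\phi_i(x)|^2\le\sup|K|^2$ for every $x$. The operator is therefore Hilbert–Schmidt, and hence compact. By Fubini, adjoints and products of these operators are given by the kernels
$$K^*(x,y)=\overline{K(y,x)},\qquad (KL)(x,y)=\int K(x,z)L(z,y)\,dz .$$

Call $K$ *admissible* if each of its diagonals $K_t(x)=K(x,x+t)$ is $\mathcal B$-measurable. Linear combinations and uniform limits of admissible kernels are admissible. So are adjoints and products, by (1) and the formulas
$$(K^*)_t=\overline{T_tK_{-t}},\qquad (KL)_t=\int K_s\cdot T_sL_{t-s}\,ds .$$
If $K$ is admissible, $b\in L^\infty(\mathcal B)$ and $s\in G$, then the operator $bT_sK$ also has an admissible kernel. It is $b(x)K(x+s,y)$, with diagonals $b\,T_sK_{t-s}$.

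Let $W\subseteq L^\infty(G)$ be a finite-dimensional space with orthonormal basis $u_1,\dots,u_d$. The orthogonal projection onto $W$ has kernel and diagonals
$$P(x,y)=\sum_i u_i(x)\overline{u_i(y)},\qquad P_t=\sum_i\Delta_tu_i .$$
Call $W$ *admissible* if $P$ is admissible. This does not depend on the basis or on the bounded representatives chosen.

**Lemma 3.** *If $K=K^*$ is admissible, then so is its eigenspace for any eigenvalue $\lambda\ne0$.*

*Proof.* Put $\kappa_x=K(\cdot,x)$, so that $Kf(x)=\langle f,\kappa_x\rangle$ and $\|\kappa_x\|_2\le\sup|K|$. The eigenspace is finite-dimensional. An orthonormal basis $u_1,\dots,u_d$ of it has the bounded representatives $u_i(x)=\lambda^{-1}\langle u_i,\kappa_x\rangle$.

For $n\geq0$ and all $x,y$ we have $\langle K^n\kappa_y,\kappa_x\rangle=K^{n+2}(x,y)$. Hence $\langle q(K)\kappa_y,\kappa_x\rangle$ is an admissible kernel for every polynomial $q$.

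Since $\lambda$ is isolated in the spectrum, there are polynomials $q_n$ such that $q_n(K)$ converges in operator norm to the projection $P$ onto the eigenspace. The corresponding kernels converge uniformly to
$$\langle P\kappa_y,\kappa_x\rangle=\lambda^2\sum_iu_i(x)\overline{u_i(y)},$$
which is therefore admissible. ∎

One-dimensional admissible spaces come from characters.

**Lemma 4.** *Let $u\ne0$ be bounded, with $\Delta_tu$ $\mathcal B$-measurable for every $t$. Then $u\in W_\alpha$ for some character $\alpha$ of order $k$.*

*Proof.* The function $|u|^2=\Delta_0u$ is $\mathcal B$-measurable, so $S=\{u\neq0\}\in\mathcal B$. For measurable $R$ we have
$$\int\mu\big(R\cap(S-t)\big)\,dt=\mu(R)\mu(S),$$
so some translate of $S$ covers at least a proportion $\mu(S)>0$ of $R$. Choosing greedily, we obtain $t_0=0,t_1,t_2,\dots$ such that the sets $S-t_n$ cover almost all of $G$. Let
$$R_n=(S-t_n)\setminus\bigcup_{m<n}(S-t_m)\in\mathcal B .$$

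Write $\operatorname{sgn}z=z/|z|$. Define $\alpha=\operatorname{sgn}T_{t_n}u$ on $R_n$, and $\alpha=1$ on the remaining null set. On the set $R_n\cap(R_m-t)\in\mathcal B$ we have
$$\Delta_t\alpha=\operatorname{sgn}\big(T_{t_n}\Delta_{t+t_m-t_n}u\big).$$
For each $t$ these countably many sets cover almost all of $G$, so $\alpha$ is a character. Finally, $u=\alpha|u|\in W_\alpha$. ∎

The main step is that admissible spaces split completely.

**Proposition 5.** *Every admissible space $W$ is an orthogonal sum of one-dimensional admissible spaces.*

*Proof.* By induction on $d=\dim W$, it suffices to split $W$ into two smaller admissible spaces when $d\ge2$. Let $u_i$ and $P$ be as above. Consider the operators
$$A=P\,b\,T_s\,P\qquad(b\in L^\infty(\mathcal B),\ s\in G),$$
all of which have admissible kernels.

Suppose that every one of them acts on $W$ as a scalar. Then
$$\langle u_i,Au_j\rangle=\int\overline b\;\Delta_s(u_i,u_j)\,d\mu$$
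is zero for $i\ne j$, and is independent of $i$ for $i=j$. Since $b$ is arbitrary,
$$E\Delta_s(u_1,u_2)=0\quad\text{and}\quad E\Delta_su_i=E\Delta_su_1\qquad\text{for all } s \text{ and } i.$$
Lemma 2 and (3) give
$$0=\|u_1\|_{U^{k+1}}^{2^{k+1}}=\int\|\Delta_su_1\|_{U^k}^{2^k}\,ds .$$
By (H), $E\Delta_su_1=0$ for almost every $s$. Since $P$ is admissible,
$$P_s=EP_s=d\,E\Delta_su_1=0$$
for almost every $s$. Thus $P=0$ as an operator, a contradiction.

So some $A$ is not scalar on $W$. Then at least one of the self-adjoint operators $A+A^*$ and $i(A-A^*)$ is not scalar on $W$. That operator has an admissible kernel and has range in $W$. It has a nonzero eigenvalue, whose eigenspace $W'$ satisfies $0\neq W'\subsetneq W$.

By Lemma 3, $W'$ is admissible. Subtracting projection kernels shows that its orthogonal complement in $W$ is admissible too. ∎

**Corollary 6.** *If $K$ is admissible and $g\in L^2(G)$ is orthogonal to every $W_\alpha$, then $\operatorname{Re}\langle g,Kg\rangle=0$.*

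*Proof.* By Lemma 3, Proposition 5 and Lemma 4, $g$ is orthogonal to every eigenspace of $K+K^*$ with nonzero eigenvalue. By the spectral theorem, $(K+K^*)g=0$. ∎

## 4. Characters, Gowers norms and relative separability

**Proposition 7.** *If a bounded function $g$ is orthogonal to every $W_\alpha$, then $\|g\|_{U^{k+1}}=0$.*

*Proof.* For bounded $f$ define the dual function
$$Df(x)=\int_{G^k}\prod_{\omega\in\{0,1\}^k\setminus\{0\}}C^{|\omega|+1}f(x+\omega\cdot h)\,dh .$$
Then $\langle\phi,Df\rangle=[\phi,f,\dots,f]_k$ for bounded $\phi$. Take $\phi=Df-EDf$. By (5), $\|\phi\|_2^2=\langle\phi,Df\rangle=0$, so $Df$ is $\mathcal B$-measurable.

Now put
$$K(x,y)=D(\Delta_{y-x}g)(x).$$
This function is bounded, and it is measurable on $G^2$ by Fubini. Its diagonals are $K_t=D\Delta_tg$, so it is admissible. By (3),
$$\langle g,Kg\rangle=\int\langle\Delta_tg,D\Delta_tg\rangle\,dt=\int\|\Delta_tg\|_{U^k}^{2^k}\,dt=\|g\|_{U^{k+1}}^{2^{k+1}} .$$
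Corollary 6 shows that this real number is $0$. ∎

**Proposition 8.** *If $g$ is bounded and $\|g\|_{U^{k+1}}=0$, then $\mathbb E(g\mid\mathcal F_k)=0$.*

*Proof.* Let $S\in\mathcal F_k$. By (2) there are bounded functions $e_1,e_2,\dots$ such that every $T_t1_S$ lies in the closed span of the products $be_j$ with $b\in L^\infty(\mathcal B)$. By (3) and (4), for each $j$,
$$\int\|\Delta_t(e_j,g)\|_{U^k}^{2^k}\,dt\le\|e_j\|_{U^{k+1}}^{2^k}\,\|g\|_{U^{k+1}}^{2^k}=0 .$$
By (H), $E(e_j\overline{T_tg})=0$ for almost every $t$.

Choose one $t$ for which this holds for all $j$. Then $T_tg$ is orthogonal to every $be_j$, and hence to $T_t1_S$. Therefore $\langle g,1_S\rangle=\langle T_tg,T_t1_S\rangle=0$. ∎

## 5. Proof of the theorem

Each $W_\alpha$ is a rank one module. It is invariant because $T_t\alpha=\alpha\,\overline{\Delta_t\alpha}$.

**Step 1. Every invariant rank one module $V$ lies in $L^2(\mathcal F_k)$.**

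Let $f$ generate $V$. Every $T_tf$ lies in $V\subseteq L^2(\mathcal B\vee\sigma(f))$. So every translate of a set in $\sigma(f)$ belongs to $\mathcal B\vee\sigma(f)$. Since $\sigma(f)$ is countably generated, Lemma 1 gives $\sigma(f)\subseteq\mathcal F_k$. Hence $V\subseteq L^2(\mathcal F_k)$.

**Step 2. The $W_\alpha$ span $L^2(\mathcal F_k)$, and (c) holds.**

The characters form a group under multiplication. Thus the span of the functions $\alpha b$, with $\alpha$ a character and $b\in L^\infty(\mathcal B)$, is a unital algebra of bounded functions closed under conjugation. Its $L^2$ closure is therefore $L^2(\mathcal Z)$, where $\mathcal Z$ is the σ-algebra it generates. This closure is also the closed span of the $W_\alpha$, so $\mathcal Z\subseteq\mathcal F_k$ by Step 1.

For bounded $g$, Propositions 7 and 8 now give
$$\mathbb E(g\mid\mathcal F_k)=0\ \Longrightarrow\ \mathbb E(g\mid\mathcal Z)=0\ \Longrightarrow\ \|g\|_{U^{k+1}}=0\ \Longrightarrow\ \mathbb E(g\mid\mathcal F_k)=0 .$$
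This proves (c), which is hypothesis (H) for $k+1$.

For $S\in\mathcal F_k$, apply these implications to $g=1_S-\mathbb E(1_S\mid\mathcal Z)$. We get $g=\mathbb E(g\mid\mathcal F_k)=0$. Hence $\mathcal Z=\mathcal F_k$.

**Step 3. An invariant module $V$ either contains $W_\alpha$ or is orthogonal to it.**

Suppose that $V$ is not orthogonal to $W_\alpha$. Then $\langle f,b\alpha\rangle\ne0$ for some $f\in V$ and $b\in L^\infty(\mathcal B)$. Replacing $f$ by $\overline bf$, we may assume that $\langle f,\alpha\rangle\neq0$. By (1),
$$\langle f,\alpha\rangle\,\alpha=\int\Delta_t\alpha\cdot T_tf\,dt\in V .$$
So $W_\alpha\subseteq V$.

In particular, two spaces $W_\alpha$ and $W_\beta$ that are not orthogonal contain each other, and so are equal. Steps 2 and 3 together prove (b).

**Step 4. Every invariant rank one module $V$ equals some $W_\alpha$.**

By Step 1 and (b), $V$ contains some $W_\alpha$. Write a generator of $V$ as $f=\alpha c+r$, with $c\in L^2(\mathcal B)$ and $r\perp W_\alpha$. Choose $b_n\in L^\infty(\mathcal B)$ with $b_nf\to\alpha$ in $L^2$.

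Both $W_\alpha$ and $W_\alpha^\perp$ are modules, so $b_nc\to1$ and $b_nr\to0$ in $L^2$. Taking limits in $L^1$,
$$r=\lim\,(b_nc)\,r=\lim\,c\,(b_nr)=0 .$$
Thus $f\in W_\alpha$ and $V=W_\alpha$. This proves (a) and completes the induction. ∎

**Remarks.**

1. We have $W_\alpha=W_\beta$ exactly when $\alpha\overline\beta$ is $\mathcal F_{k-1}$-measurable. So the invariant rank one modules form an abelian group under $W_\alpha\cdot W_\beta=W_{\alpha\beta}$. This is Szegedy's $k$-th dual group.
2. The only properties of the abelian group $G$ that we used are the change of variable and Fubini properties in Section 2. The proof therefore applies unchanged to ultraproducts of compact metrizable abelian groups, with ultraproducts of Borel sets as the internal sets.
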